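\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bS}{\mathbf S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Fq}{\mathbb F_{q}}
\newcommand{\Fqt}{\mathbb F_{q^2}}
\newcommand{\Fqf}{\mathbb F_{q^4}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\POm}{\mathrm P\Omega^-}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{A short proof of the isomorphism between the Penttila--Williford and the Hollmann--Xiang association schemes}
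\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $q$ even, Hollmann and Xiang obtained a 3-class association scheme from the action of $\PGL(2,q^2)$ on a conic, and Penttila and Williford obtained one from a relative hemisystem of $H(3,q^2)$. In 2020, Monzillo and Siciliano proved that the two are isomorphic by a computation on the Klein quadric.

We give a short proof in which the points of a line of the hemisystem are the elements of $\PGL(2,q^2)$ sending a given $t\in\Fqf\setminus\Fqt$ to $t^q$. The isomorphism then comes from the fact that the cross-ratio classifies ordered quadruples of points of a projective line.
\end{abstract}

{\it Keywords: Association scheme, Relative hemisystem, Cross-ratio}

{\it Math. Subj. Class.: 05E30, 51E20}

\section{Introduction}

An {\em isomorphism} between symmetric association schemes $(X,\{R_i\}_{i=0}^d)$ and $(\widetilde X,\{\widetilde R_i\}_{i=0}^d)$ is a bijection $X\to\widetilde X$ which carries each relation of the first onto a relation of the second. Isomorphic schemes have the same parameters, but the converse fails in general. For background, including the notions of $P$-polynomial and $Q$-polynomial scheme, see \cite{bi}.

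Penttila and Williford \cite{pw} found the first infinite family of primitive $Q$-polynomial schemes which are neither $P$-polynomial nor dual to a $P$-polynomial scheme. Their vertices are the lines of a relative hemisystem of the unitary polar space $H(3,q^2)$, with $q>2$ even. H.~Tanaka observed that the same parameters occur in the work of Hollmann and Xiang \cite{hx}, for a fusion scheme on the lines of $\PG(2,q^2)$ missing a conic. Monzillo and Siciliano \cite{ms} explained the coincidence as follows.

\begin{maintheorem}
For every even prime power $q$, the Penttila--Williford association schemes are isomorphic to the Hollmann--Xiang fusion scheme.
\end{maintheorem}

The proof in \cite{ms} is the only earlier one known to us. It coordinatizes the hemisystem through the isomorphism $\PSL(2,q^2)\cong\POm(4,q)$, made explicit with Siegel transformations. It then passes to $Q^-(5,q)$ by the Klein correspondence, and decides the relations by computing with Pl\"ucker coordinates in plane sections of that quadric.

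Here we use the classical representation of the projectivities of a line by the points of a 3-space \cite{ste}. The new observation is that, in this representation, the lines of the hemisystem are the sets
\[
\{g\in\PGL(2,q^2): g(t)=t^q\},\qquad t\in\Fqf\setminus\Fqt .
\]
Two such lines meet when one projectivity sends $s$ to $s^q$ and $t$ to $t^q$. This is a condition on the very cross-ratio that defines the Hollmann--Xiang scheme. The resulting bijection is essentially that of \cite{ms} (see Remark \ref{rem_ms}), but its verification needs no Klein correspondence, no Pl\"ucker coordinates and no exceptional isomorphism of groups. Nor do we use the parameters of either scheme. Apart from textbook facts on forms and linear groups \cite{taylor}, we rely only on Theorem \ref{th_pw}, which is part of the definition of the Penttila--Williford schemes.

Section \ref{sec_pre} defines the two families. Section \ref{sec_model} describes the hemisystems by projectivities, and Section \ref{sec_proof} completes the proof.

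\section{Preliminaries}\label{sec_pre}

Throughout, $q$ is a power of $2$. (For $q=2$ the first and third relations of both schemes are empty; this does not affect the arguments.) A subspace of a vector space is identified with its set of projective points. We write $z'=z^{q^2}$ for $z\in\Fqf$, and put $\Delta=\Fqf\setminus\Fqt$. The group $G=\PGL(2,q^2)$ acts on $\Delta$ by
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}: z\mapsto\frac{az+b}{cz+d},
\]
and $g(z')=g(z)'$ for all $g\in G$.

\subsection{The Hollmann--Xiang schemes}

A line of $\PG(2,q^2)$ missing the conic $y^2=xz$ meets it over $\Fqf$ in two points $\spn{(1,t,t^2)}$ and $\spn{(1,t',t'^2)}$, with $t\in\Delta$. These lines are thereby identified with the pairs $\bt=\{t,t'\}$. The set $\cX$ of all such pairs has size $(q^4-q^2)/2$.

For distinct $\bs,\bt\in\cX$, the cross-ratio of the four distinct points $s,s',t,t'$ is
\[
\rho=\rho(s,t)=\frac{(s+t)(s'+t')}{(s+t')(s'+t)}\in\Fqt\setminus\{0,1\}.
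\]
It satisfies
\begin{equation}\label{eq_rho}
\rho(s,t')=\rho(s,t)^{-1},\qquad \rho(s^q,t^q)=\rho(s,t)^q .
\end{equation}
The nonzero element $\widehat\rho=1/(\rho+\rho^{-1})$ depends only on $\bs$ and $\bt$. For $i=0,1$, let $\bS_i$ be the set of elements of $\Fq$ of absolute trace $i$. The {\em Hollmann--Xiang fusion scheme} \cite{hx} on $\cX$ consists of the identity relation $R_0$ and the following relations on distinct pairs $\bs,\bt$:
\[
R_1:\ \widehat\rho\in\bS_0;\qquad R_2:\ \widehat\rho\in\bS_1;\qquad R_3:\ \widehat\rho\notin\Fq .
\]

We need two elementary lemmas. The substitution in the first comes from \cite[Lemma 5.1]{hx} and is also used in \cite{ms}. The second is an ordered version of the description of orbits in \cite[Section 4]{hx}.

\begin{lemma}\label{lem_hx}
Let $\bs\ne\bt$. Then $(\bs,\bt)\in R_1$ if and only if $\rho^q=\rho$, and $(\bs,\bt)\in R_2$ if and only if $\rho^q=\rho^{-1}$.
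\end{lemma}
\begin{proof}
Let $T(x)=x+x^2+x^4+\dots+x^{q/2}$. The $q/2$ elements of $\bS_i$ solve $T(x)=i$, so they are all its solutions in $\Fqt$. For $\nu=1/(1+\rho)$ we have $\widehat\rho=\nu^2+\nu$, whence $T(\widehat\rho)=\nu^q+\nu$. Thus $\widehat\rho\in\bS_i$ if and only if $\nu^q=\nu+i$. Now use $\nu^q=1/(1+\rho^q)$ and $\nu+1=1/(1+\rho^{-1})$.
\end{proof}

\begin{lemma}\label{lem_cr}
Let $s,t,u,v\in\Delta$, with $\bs\ne\bt$ and $\mathbf u\ne\mathbf v$. The number of $g\in G$ such that $g(s)=u$ and $g(t)=v$ is $1$ if $\rho(s,t)=\rho(u,v)$, and $0$ otherwise.
\end{lemma}
\begin{proof}
Such a $g$ maps $(s,s',t,t')$ to $(u,u',v,v')$. Exactly one element of $\PGL(2,q^4)$ does this if the cross-ratios agree, and none otherwise. When it exists, represent it by a matrix with an entry equal to $1$. Applying $z\mapsto z'$ to the entries gives a matrix which again maps the first quadruple to the second. The two matrices are therefore proportional, hence equal, and the element lies in $G$.
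\end{proof}

\subsection{The Penttila--Williford schemes}

Let $h$ be a non-degenerate hermitian form on a 4-dimensional $\Fqt$-space $V$. Its totally isotropic points and lines form $H(3,q^2)$, and each such line $l$ satisfies $l^\perp=l$. Let $\widehat V\subset V$ be a 4-dimensional $\Fq$-subspace on which $h$ restricts to the polar form of a non-degenerate quadratic form $\widehat Q$ of Witt index 1. The forms $h|_{\widehat V}$ and $\widehat Q$ define polar spaces $W(3,q)$ and $Q^-(3,q)$ inside $H(3,q^2)$. The points of $W(3,q)$ are those spanned by vectors of $\widehat V$.

A basis of $\widehat V$ has non-singular Gram matrix, so it is also a basis of $V$. Hence $(\widehat V,\widehat Q)$, which is unique up to isometry, determines the whole configuration, and we may work in any model of it.

A line of $H(3,q^2)$ is {\em external} if it contains no point of $W(3,q)$. A {\em relative hemisystem} is a set of external lines which covers each of the $(q^2+1)(q^3-q)$ points of $H(3,q^2)$ outside $W(3,q)$ exactly $q/2$ times. As a line has $q^2+1$ points, a relative hemisystem has $(q^4-q^2)/2=|\cX|$ lines. Let $\POm(\widehat V)$ be the commutator subgroup of the stabilizer of $Q^-(3,q)$ in $\PGU(4,q^2)$.

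\begin{theorem}[{\cite[Theorem 5]{pw}}]\label{th_pw}
The external lines fall into two orbits under $\POm(\widehat V)$, both of which are relative hemisystems.
\end{theorem}

For an external line $l$, let $\cS_l$ be the set of lines of $H(3,q^2)$ which meet $l$ and contain a point of $W(3,q)$. The {\em Penttila--Williford scheme} \cite[Theorem 4]{pw} on either orbit consists of the identity relation $\widetilde R_0$ and the following relations on lines $l,m$:
\begin{itemize}
\item[$\widetilde R_1$:] $|l\cap m|=1$;
\item[$\widetilde R_2$:] $l\cap m=\emptyset$ and $|\cS_l\cap\cS_m|=1$;
\item[$\widetilde R_3$:] $l\cap m=\emptyset$ and $|\cS_l\cap\cS_m|=q+1$.
\end{itemize}

\section{The construction of the relative hemisystems from projectivities}\label{sec_model}

Take for $V$ the space of $2\times2$ matrices over $\Fqt$. The points spanned by invertible matrices are then the elements of $G$. Let $\overline X$ be obtained from $X$ by raising each entry to the $q$-th power, and let $X^*$ be the adjugate of $X$. Define
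\[
h(X,Y)=\tr(X\overline Y),\qquad X^\tau=\overline X^{\,*},\quad\text{that is,}\quad
\begin{pmatrix}a&b\\c&d\end{pmatrix}^{\!\tau}=\begin{pmatrix}d^q&b^q\\c^q&a^q\end{pmatrix}.
\]
Then $h$ is a non-degenerate hermitian form, $\tau$ is a semilinear involution, and $h(X,Y^\tau)=\tr(XY^*)$ is the polar form of the determinant. Moreover,
\begin{equation}\label{eq_tau}
h(X^\tau,Y^\tau)=h(X,Y)^q,\qquad h(X,X^\tau)=2\det X=0 .
\end{equation}
The vectors fixed by $\tau$ form the $\Fq$-space
\[
\widehat V=\left\{\begin{pmatrix}x&\beta\\ \gamma&x^q\end{pmatrix}: x\in\Fqt,\ \beta,\gamma\in\Fq\right\}.
\]
On it, $\widehat Q=\det=x^{q+1}+\beta\gamma$ is non-degenerate of Witt index 1, with polar form $h|_{\widehat V}$. So this is a model of the configuration above. The map $\tau$ preserves $H(3,q^2)$ and fixes every point of $W(3,q)$.

\begin{lemma}\label{lem_line}
For $u,v\in\Delta$, the set $\{g\in G:g(u)=v\}$ is a line of $\PG(V)$. In particular, $G$ is transitive on $\Delta$.
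\end{lemma}
\begin{proof}
The $\Fqt$-linear map $V\to\Fqf$ sending $X=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ to $au+b+v(cu+d)$ is onto, since its image contains $1$ and $u$. So its kernel is a line, and it suffices to show that a nonzero $X$ in the kernel is invertible. As $u\notin\Fqt$, the vector $X(u,1)^\top$ is a nonzero multiple of $(v,1)^\top$. Thus the column space of $X$ over $\Fqf$ contains $(v,1)^\top$ and its conjugate $(v',1)^\top$, which are independent.
\end{proof}

For $\bt\in\cX$ define the line
\begin{equation}\label{eq_m}
m_{\bt}=\{g\in G: g(t)=t^q\};
\end{equation}
replacing $t$ by $t'$ gives the same condition. Taking $q$-th powers, $g(t)=t^q$ is equivalent to $\overline g(t^q)=t'$. Since $g^\tau=\overline g^{\,-1}$ in $G$, it follows that
\begin{equation}\label{eq_mtau}
m_{\bt}^\tau=\{g\in G: g(t')=t^q\}.
\end{equation}

\begin{lemma}\label{lem_ext}
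The line $m_{\bt}$ is an external line of $H(3,q^2)$, disjoint from $m_{\bt}^\tau$.
\end{lemma}
\begin{proof}
For nonzero $X,Y\in m_{\bt}$, the matrix $\overline YX$ maps $t\mapsto t^q\mapsto t'$, and hence also $t'$ to $t$. In the basis $(t,1)^\top,(t',1)^\top$ it has zero diagonal, so $h(X,Y)=\tr(\overline YX)=0$. No projectivity sends both $t$ and $t'$ to $t^q$, so $m_{\bt}\cap m_{\bt}^\tau=\emptyset$. In particular, $\tau$ fixes no point of $m_{\bt}$, and $m_{\bt}$ is external.
\end{proof}

\begin{proposition}\label{prop_meet}
Let $\bs\neq\bt$. Then $m_{\bs}$ shares at most one point with each of $m_{\bt}$ and $m_{\bt}^\tau$. It meets $m_{\bt}$ if and only if $(\bs,\bt)\in R_1$, and it meets $m_{\bt}^\tau$ if and only if $(\bs,\bt)\in R_2$.
\end{proposition}
\begin{proof}
By \eqref{eq_m} and \eqref{eq_mtau}, the points of $m_{\bs}\cap m_{\bt}$ are the $g\in G$ sending $(s,t)$ to $(s^q,t^q)$, and those of $m_{\bs}\cap m_{\bt}^\tau$ are the $g\in G$ sending $(s,t')$ to $(s^q,t^q)$. By Lemma \ref{lem_cr} and \eqref{eq_rho}, there is at most one $g$ in each case, and it exists exactly when $\rho=\rho^q$, respectively $\rho^{-1}=\rho^q$. Apply Lemma \ref{lem_hx}.
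\end{proof}

\begin{proposition}\label{prop_orb}
The map $\bt\mapsto m_{\bt}$ is injective, and $\cH=\{m_{\bt}:\bt\in\cX\}$ and $\cH^\tau$ are the two orbits in Theorem \ref{th_pw}.
\end{proposition}
\begin{proof}
By Lemma \ref{lem_ext} and Proposition \ref{prop_meet}, $\cH$ and $\cH^\tau$ are disjoint sets of $|\cX|$ external lines each. Both orbits have size $|\cX|$, so it is enough to show that each of these sets lies in an orbit.

Let $A\in\SL(2,q^2)$ act on $V$ by $X\mapsto\overline AXA^{-1}$. This preserves $h$ and $\det$, and it commutes with $\tau$ because $A^*=A^{-1}$. So $\SL(2,q^2)$ stabilizes $Q^-(3,q)$ and, being perfect, induces a subgroup of $\POm(\widehat V)$. If $A(t)=s$ and $g\in m_{\bt}$, then $\overline AgA^{-1}$ sends $s$ to $\overline A(t^q)=s^q$. Hence $A$ maps $m_{\bt}$ to $m_{\bs}$, and $m_{\bt}^\tau$ to $m_{\bs}^\tau$. Finally, $\SL(2,q^2)$ is transitive on $\Delta$, since it maps onto $G$ for $q$ even.
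\end{proof}

\section{The proof of the Main Theorem}\label{sec_proof}

It remains to express $|\cS_l\cap\cS_m|$ in terms of $\tau$. In dual form, the answer is known from the theory of doubly subtended subquadrangles \cite{brown,pw}. We include a direct proof.

\begin{lemma}\label{lem_spread}
Let $l,m\in\cH$ be disjoint. Then $|\cS_l\cap\cS_m|$ equals $1$ if $l$ meets $m^\tau$, and $q+1$ otherwise.
\end{lemma}
\begin{proof}
Recall that $m\cap m^\tau=\emptyset$. A line $n\in\cS_m$ is spanned by some $X\in m$ and some $w=w^\tau\in\widehat V$. By \eqref{eq_tau}, $X^\tau$ is orthogonal to both, so $X^\tau\in n^\perp=n$ and $n=\spn{X,X^\tau}$. Conversely, for nonzero $X\in m$, the line $\spn{X,X^\tau}$ is totally isotropic by \eqref{eq_tau} and contains the nonzero vector $X+X^\tau\in\widehat V$. Thus $\cS_m$ consists of the lines $\spn{Y,Y^\tau}$, one for each point $\spn Y$ of $m^\tau$. We must count those which meet $l$.

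Let $\pi$ be the projection of $V=l\oplus m$ onto $m$, and put
\[
f(Y,Z)=h(Y,\pi Z)\qquad (Y,Z\in m^\tau).
\]
The line $\spn{Y,Y^\tau}$ meets $l=\ker\pi$ if and only if $\pi Y\in\spn{Y^\tau}$. As $Y\notin m=m^\perp$, we have $m\cap Y^\perp=\spn{Y^\tau}$, so this condition reads $f(Y,Y)=0$.

The form $f$ is hermitian: since $l$, $m$ and $m^\tau$ are totally isotropic,
\[
0=h(Y+\pi Y,Z+\pi Z)=f(Y,Z)+f(Z,Y)^q .
\]
A vector $Z$ is in its radical if and only if $\pi Z\in(m^\tau)^\perp=m^\tau$, that is, $\pi Z=0$. So the radical is $l\cap m^\tau$, which is at most a point by Proposition \ref{prop_meet}. Hence $f$ has rank 1 if $l$ meets $m^\tau$, and rank 2 otherwise. A hermitian form on a line has one isotropic point in the first case and $q+1$ in the second.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{prop_orb}, $\bt\mapsto m_{\bt}$ is a bijection from $\cX$ onto the orbit $\cH$. For $\bs\ne\bt$, Proposition \ref{prop_meet} and Lemma \ref{lem_spread} give:
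\begin{itemize}
\item if $(\bs,\bt)\in R_1$, then $m_{\bs}$ meets $m_{\bt}$ in a point, so $(m_{\bs},m_{\bt})\in\widetilde R_1$;
\item if $(\bs,\bt)\in R_2$, then $m_{\bs}$ meets $m_{\bt}^\tau$ but not $m_{\bt}$, so $(m_{\bs},m_{\bt})\in\widetilde R_2$;
\item if $(\bs,\bt)\in R_3$, then $m_{\bs}$ meets neither line, so $(m_{\bs},m_{\bt})\in\widetilde R_3$.
\end{itemize}
The $R_i$ partition $\cX\times\cX$ and the $\widetilde R_i$ are pairwise disjoint, so the bijection carries $R_i$ onto $\widetilde R_i$ for every $i$. Since $\tau$ preserves $H(3,q^2)$ and $W(3,q)$, the map $\bt\mapsto m_{\bt}^\tau$ does the same for the other orbit $\cH^\tau$.
\end{proof}

In particular, the strongly regular graphs $(\cX,R_1\cup R_2)$ and $(\cH,\widetilde R_1\cup\widetilde R_2)$ are isomorphic, which is the consequence drawn in \cite{ms}.

\begin{remark}\label{rem_ms}
Give the matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ the coordinates $(c,a,d,b)$. Over $\Fqf$, the line $m_{\bt}^\tau$ is then spanned by $(1,t^q,t,t^{q+1})$ and its conjugate under $z\mapsto z'$. So $\bt\mapsto m_{\bt}^\tau$ is the bijection found by Monzillo and Siciliano.
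\end{remark}

\end{document}
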